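# Short proofs of the tail estimate and the integral test for dynamical Gaussian random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Khoshnevisan, Levin and Méndez-Hernández on dynamical Gaussian random walks: the tail estimate, the integral test and the invariance principle. The first two follow from one application of Dynkin's formula and one covariance inequality. The tail estimate is obtained with better constants and in a wider range.

## 1. Results and background

Let $X_1(\cdot),X_2(\cdot),\dots$ be independent right-continuous processes. Each starts at a standard normal value and takes a fresh independent standard normal value whenever its own rate-one Poisson clock rings. Put
$$S_n(t)=X_1(t)+\dots+X_n(t),\qquad Y_n(t)=\frac{S_n(t)}{\sqrt n},\qquad Y_n^*=\max_{0\le t\le 1}Y_n(t).$$
Write $\varphi$ for the standard normal density and $\Psi(z)=\int_z^\infty\varphi$. We use the standard facts that $\Psi(z)\le\varphi(z)/z$ for $z>0$, and $\Psi(z)\sim\varphi(z)/z$ as $z\to\infty$. The letter $C$ denotes absolute constants.

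**Theorem A (tail estimate).** *If $z_n\to\infty$ and $z_n^2/n\to0$, then*
$$\Big(\frac18+o(1)\Big)z_n^2\Psi(z_n)\le \mathsf P(Y_n^*\ge z_n)\le\Big(\sqrt{\frac\pi2}+o(1)\Big)z_n^2\Psi(z_n).$$

**Theorem B (integral test).** *Let $H:[1,\infty)\to[0,\infty)$ be nondecreasing and not identically zero, and let*
$$J(H)=\int_1^\infty H(x)^4\,\Psi(H(x))\,\frac{dx}{x}.$$

*(i) If $J(H)<\infty$, then almost surely $Y_n^*<H(n)$ for all large $n$.*

*(ii) If $J(H)=\infty$, then almost surely there is a $t\in[0,1]$ such that $Y_n(t)\ge H(n)$ for infinitely many $n$. In fact, the set of such $t$ contains a dense $G_\delta$ subset of $[0,1]$.*

The function $H\equiv0$ has to be excluded, since (i) is trivially false for it.

**Theorem C (invariance principle).** *The fields $U_n(u,t)=S_{\lfloor nu\rfloor}(t)/\sqrt n$ converge weakly in $D([0,1]^2)$ to the continuous centered Gaussian field $U$ with*
$$\mathsf E\,U(u,s)U(v,t)=\min(u,v)\,e^{-|s-t|}.$$

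### Previous work

Benjamini, Häggström, Peres and Steif [1] introduced dynamical walks and proved that the law of the iterated logarithm holds at all times simultaneously. Theorem B is the dynamical analogue of Erdős's test [2]. Mountford [5] studied the corresponding question on Wiener space.

Theorems A, B and C are due to Khoshnevisan, Levin and Méndez-Hernández [3, Theorems 1.4, 1.5 and 1.1]. Their version of Theorem A has the constants $1/9$ and $2$, and assumes $z_n^2=o(n/\log n)$.

Their sequel [4] extends the tail estimate and the integral test to subsets of $[0,1]$, using the clock estimates and conditional arguments of [3]. It also extends Theorem C to increments of finite variance, by stochastic calculus. I know of no simpler proofs than those in these two papers.

### What is new

**The tail estimate.** The proof in [3] first shows that the clocks are uniformly regular on all sufficiently long time intervals. It then proves upper and lower bounds conditionally on regular clocks, and finally removes the conditioning. Here the upper bound is Dynkin's formula for an exponential function (Lemma 1). For the lower bound we average over the clocks directly (Lemma 2). No regularity estimate for the clocks is needed.

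**The integral test.** The proof of B(ii) in [3] uses both halves of the tail estimate, the dynamical law of the iterated logarithm, Erdős's subsequence, a localization of the supremum, correlation estimates in three separate ranges, and a zero–one law. Here Lemma 2 shows that one weighted occupation time $Z$ satisfies $\operatorname{Var}Z=O(\mathsf EZ)$. Chebyshev's inequality then gives probability one directly.

**The invariance principle.** Measuring time by the number of clock rings reduces tightness to elementary Gaussian chaining. This replaces the mixed moment computations for the Bickel–Wichura criterion.

The individual tools are classical. The Gaussian identity in Lemma 2 is Plackett's [6], and its angular form goes back to Sheppard. Gaussian comparison of this kind has long been used for integral tests; see for example [7]. From [3] I keep the second moment method for occupation times, the reflection argument and the final use of Baire's theorem. The block lengths in Section 5.2 are the usual ones in tests of Erdős type.

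*Remark.* Lemma 3.2 of the arXiv version of [3] treats $S_n(\cdot)$ as a Markov process given the clocks, which it is not. If $n=2$ and the two clocks ring in turn, consecutive values of $S_2$ have correlation $1/2$, while the first and third have correlation $0\ne1/4$. We use only the Markov property of the vector $(X_1,\dots,X_n)$.

## 2. A maximal inequality

**Lemma 1.** *For all $n\ge1$ and $z>0$,*
$$\mathsf P(Y_n^*\ge z)\le e^{-z^2/2}\Big(1+\tfrac12\sqrt{n\,(e^{z^2/n}-1)}\Big).\tag{1}$$
*In particular,*
$$\mathsf P(Y_n^*\ge z)\le(1+z)e^{-z^2/2}\qquad\text{for }0<z\le\sqrt n.\tag{2}$$

*Proof.* The vector $X=(X_1,\dots,X_n)$ is a stationary Markov jump process, and its law at each time is the standard Gaussian measure $\gamma$ on $\mathbb R^n$. Its generator is $L=\sum_{j=1}^n(E_j-\mathrm{Id})$, where $E_j$ integrates out the $j$th coordinate.

Put $\lambda=z/\sqrt n$ and $F(x)=\prod_{j=1}^n e^{\lambda x_j-\lambda^2/2}$. Each factor has mean one, so
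$$LF=FV,\qquad\text{where } V(x)=\sum_{j=1}^n\big(e^{\lambda^2/2-\lambda x_j}-1\big).$$
Under the probability measure $dQ=F\,d\gamma$, the coordinates are independent $N(\lambda,1)$ variables. The summands of $V$ are then independent, with mean $0$ and variance $e^{\lambda^2}-1$. Hence
$$\int(LF)^+\,d\gamma=\mathsf E_QV^+=\tfrac12\mathsf E_Q|V|\le\tfrac12\sqrt{n\,(e^{\lambda^2}-1)}.\tag{3}$$

The clocks ring at total rate $n$, and the states just before and just after a ring both have law $\gamma$. So the expected total variation of $F(X(\cdot))$ on $[0,1]$ is at most $2n$. Its compensated sum of jumps,
$$F(X(t))-F(X(0))-\int_0^tLF(X(s))\,ds,$$
is therefore a martingale (Dynkin's formula).

Let $\tau$ be the first time that $Y_n\ge z$. Since $F(X(t))=e^{zY_n(t)-z^2/2}$, optional stopping and stationarity give
$$e^{z^2/2}\,\mathsf P(\tau\le1)\le\mathsf EF(X(\tau\wedge1))=1+\mathsf E\int_0^{\tau\wedge1}LF(X(s))\,ds\le1+\int(LF)^+\,d\gamma.$$
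Together with (3), this proves (1). For (2), use $e^x-1\le2x$ on $[0,1]$. ∎

## 3. A covariance inequality

For an interval $I\subseteq[0,1]$, define the occupation time
$$T_n(z)=\int_I\mathbf 1\{Y_n(t)\ge z\}\,dt.$$
Then $0\le T_n(z)\le1$ and $\mathsf ET_n(z)=|I|\,\Psi(z)$.

**Lemma 2.** *If $m\le n$ and $0<a\le b$, then*
$$\operatorname{Cov}\big(T_m(a),T_n(b)\big)\le2\varphi(a)\int_0^{\pi/2}\Big(\theta^2+\frac2m\Big)\,\varphi\Big(\frac{b\theta}2\Big)\,\mathbf 1\{n\cos^2\theta<m\}\,d\theta.$$

*Proof.* Let $\varphi_r(x,y)$ be the standard bivariate normal density with correlation $r$. It satisfies Plackett's identity $\partial_r\varphi_r=\partial_x\partial_y\varphi_r$. Integrate this over $x\ge a$, $y\ge b$ and $0\le r\le\rho$, and substitute $r=\cos\theta$. For a standard normal pair $(\xi,\eta)$ with correlation $\rho\in[0,1]$, we obtain
$$
\begin{aligned}
\mathsf P(\xi\ge a,\eta\ge b)-\Psi(a)\Psi(b)&=\int_0^\rho\varphi_r(a,b)\,dr\\
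&=\varphi(a)\int_0^{\pi/2}\varphi\Big(\frac{b-a\cos\theta}{\sin\theta}\Big)\mathbf 1\{\rho>\cos\theta\}\,d\theta\\
&\le\varphi(a)\int_0^{\pi/2}\varphi\Big(\frac{b\theta}2\Big)\mathbf 1\{\rho>\cos\theta\}\,d\theta.
\end{aligned}\tag{4}
$$
The case $\rho=1$ holds by continuity. The last step uses $(b-a\cos\theta)/\sin\theta\ge b\tan(\theta/2)\ge b\theta/2$.

Given the clocks, $(Y_m(s),Y_n(t))$ is a standard normal pair. Its correlation is $(mn)^{-1/2}$ times the number of clocks $j\le m$ that do not ring between $s$ and $t$. This number has the law of $K(|s-t|)$, where $K(u)$ counts the clocks $j\le m$ that have not rung by time $u$. Averaging (4) over the clocks and integrating over $s,t\in I$ gives
$$\operatorname{Cov}\big(T_m(a),T_n(b)\big)\le2\varphi(a)\int_0^{\pi/2}\varphi\Big(\frac{b\theta}2\Big)R(\theta)\,d\theta,$$
where
$$R(\theta)=\int_0^1\mathsf P\big(K(u)>\sqrt{mn}\cos\theta\big)\,du.$$

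Since $K\le m$, we have $R(\theta)=0$ unless $n\cos^2\theta<m$. It remains to show that $R(\theta)\le\theta^2+2/m$. This is trivial for $\theta\ge1$, so let $\theta<1$. Then $\cos\theta>1/2$. The process $K$ spends mean time $1/k$ in each state $k\in\{1,\dots,m\}$, so
$$R(\theta)\le\sum_{m\cos\theta<k\le m}\frac1k\le\big(m(1-\cos\theta)+1\big)\frac2m\le\theta^2+\frac2m.\qquad∎$$

## 4. Proof of Theorem A

Write $z=z_n$. Since $z\to\infty$ and $z^2/n\to0$, the right side of (1) is asymptotic to
$$\tfrac12ze^{-z^2/2}\sim\sqrt{\pi/2}\;z^2\Psi(z).$$
This proves the upper bound.

For the lower bound, take $I=[0,1]$ and $T=T_n(z)$. By Lemma 2,
$$\operatorname{Var}T\le2\varphi(z)\int_0^\infty\Big(\theta^2+\frac2n\Big)\varphi\Big(\frac{z\theta}2\Big)\,d\theta=\varphi(z)\Big(\frac8{z^3}+\frac4{nz}\Big)=(8+o(1))\frac{\Psi(z)}{z^2}.$$
Also $(\mathsf ET)^2=\Psi(z)^2=o(\Psi(z)/z^2)$. By the Cauchy–Schwarz inequality,
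$$\mathsf P(Y_n^*\ge z)\ge\mathsf P(T>0)\ge\frac{(\mathsf ET)^2}{\mathsf ET^2}\ge\Big(\frac18+o(1)\Big)z^2\Psi(z).\qquad∎$$

## 5. Proof of Theorem B

### 5.1. From the integral to a series

Put $g(z)=z^4\Psi(z)$. This function is bounded on $[0,\infty)$. It decreases on $[2,\infty)$, because $g'(z)\le(4z^2-z^4)\varphi(z)$. For $n\ge16$, let
$$h_n=\min\big\{\max(H(n),2),\ n^{1/4}\big\}.$$
Then $h_n$ is nondecreasing and $2\le h_n\le n^{1/4}$. Moreover,
$$J(H)<\infty\iff\sum_n\frac{g(h_n)}n<\infty.\tag{5}$$

Indeed, if $H$ is bounded, it has a positive limit, and both the integral and the series diverge. If $H\to\infty$, then $g(H(x))/x$ is eventually nonincreasing, so $J(H)$ converges exactly when $\sum g(H(n))/n$ does. For large $n$,
$$g(H(n))\le g(h_n)\le g(H(n))+g(n^{1/4}),$$
and $\sum g(n^{1/4})<\infty$. This proves (5).

### 5.2. The convergent case

We first recall the reflection inequality
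$$\mathsf P\Big(\max_{1\le n\le N}\max_{t\in[0,1]}S_n(t)\ge x\Big)\le2\,\mathsf P\Big(\max_{t\in[0,1]}S_N(t)\ge x\Big).\tag{6}$$
To prove it, let $\nu$ be the first $n$ for which $S_n$ reaches $[x,\infty)$ during $[0,1]$, and let $\sigma$ be the first time it does so. The event $\{\nu=n\}$, and the value of $\sigma$ on it, are determined by the paths $X_1,\dots,X_n$. Given these paths, $S_N(\sigma)-S_n(\sigma)$ is symmetric, so it is nonnegative with probability at least $1/2$. Summing over $n\le N$ gives (6).

Now suppose that $J(H)<\infty$. Define
$$n_0=16,\qquad a_k=h_{n_k},\qquad n_{k+1}=n_k+\lceil n_k/a_k^2\rceil.$$
Let $B_k$ be the event that $Y_n^*\ge h_n$ for some $n\in[n_k,n_{k+1})$.

Put $N=n_{k+1}-1$ and $z=a_k\sqrt{n_k/N}$. Since $n_k\le N\le n_k(1+a_k^{-2})$, we have $a_k^2-1\le z^2\le a_k^2\le N$. Applying (6) with $x=a_k\sqrt{n_k}$, and then (2), gives
$$\mathsf P(B_k)\le2\,\mathsf P(Y_N^*\ge z)\le Ca_k\varphi(a_k)\le C\,\frac{g(a_k)}{a_k^2}.$$
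For $k\ge1$ we have $n_k-n_{k-1}\ge n_{k-1}/a_{k-1}^2\ge n_k/(2a_k^2)$. By the monotonicity of $g$,
$$\frac{g(a_k)}{a_k^2}\le2\sum_{n_{k-1}\le n<n_k}\frac{g(h_n)}n.$$
Thus $\sum_k\mathsf P(B_k)<\infty$ by (5). By the Borel–Cantelli lemma, almost surely $Y_n^*<h_n$ for all large $n$. Since $J(H)<\infty$ forces $H\to\infty$, we also have $h_n\le H(n)$ for large $n$. This proves (i).

### 5.3. The divergent case

Suppose that $J(H)=\infty$. Fix an interval $I\subseteq[0,1]$ of positive length, and put
$$T_n=T_n(h_n),\qquad w_n=\frac{h_n^4}{n}\le1,\qquad Z_N=\sum_{n=16}^Nw_nT_n.$$
By (5), $\mathsf EZ_N=|I|\sum_{n=16}^N g(h_n)/n\to\infty$. We claim that
$$\operatorname{Var}Z_N\le C\sum_{m=16}^Nw_m\Psi(h_m)=\frac C{|I|}\,\mathsf EZ_N.\tag{7}$$

Fix $m$ and write $a=h_m$. We apply Lemma 2 with $n>m$ and $b=h_n\ge a$, using three elementary bounds.

- If $n\cos^2\theta<m$, then $\theta^2\ge\sin^2\theta>1-m/n\ge1/(2m)$. Hence $\theta^2+2/m\le5\theta^2$.
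- Since $x^4e^{-x^2/16}$ is bounded, $b^4\varphi(b\theta/2)\le C\theta^{-4}e^{-b^2\theta^2/16}\le C\theta^{-4}e^{-a^2\theta^2/16}$.
- The sum of $1/n$ over $m<n<m/\cos^2\theta$ is at most $2\log(1/\cos\theta)$.

Together they give
$$\sum_{m<n\le N}w_n\operatorname{Cov}(T_m,T_n)\le C\varphi(a)\int_0^{\pi/2}e^{-a^2\theta^2/16}\,\frac{\log(1/\cos\theta)}{\theta^2}\,d\theta.$$
The fraction in the integrand is bounded on $(0,1]$ and integrable on $[1,\pi/2)$. As $a\ge2$, the right side is at most
$$C\varphi(a)\big(a^{-1}+e^{-a^2/16}\big)\le C\Psi(a).$$
For the diagonal term, $w_m\operatorname{Var}T_m\le\mathsf ET_m\le\Psi(a)$. Multiplying these bounds by $w_m$ and summing over $m$ proves (7).

Let $Z_\infty$ be the increasing limit of $Z_N$. By (7) and Chebyshev's inequality,
$$\mathsf P\big(Z_\infty\le\tfrac12\mathsf EZ_N\big)\le\mathsf P\big(Z_N\le\tfrac12\mathsf EZ_N\big)\le\frac{C}{|I|\,\mathsf EZ_N}\to0.$$
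So $Z_\infty=\infty$ almost surely, and hence $T_n>0$ for infinitely many $n$. Almost surely, this holds for all nondegenerate intervals $I$ with rational endpoints at once.

Let $O_n$ be the interior of $\{t\in[0,1]:Y_n(t)\ge h_n\}$. Since $Y_n$ is a step function, $T_n>0$ implies that $O_n$ meets $I$. So almost surely each open set $\bigcup_{n\ge M}O_n$ is dense in $[0,1]$. By Baire's theorem, the intersection of these sets over $M$ is a dense $G_\delta$. Every $t$ in it satisfies $Y_n(t)\ge h_n$ for infinitely many $n$.

Finally, by (2) and the Borel–Cantelli lemma, almost surely $Y_n^*<n^{1/4}$ for all large $n$. For such $n$, the inequality $Y_n(t)\ge h_n$ forces $h_n<n^{1/4}$, and then $h_n\ge H(n)$. This proves (ii). ∎

## 6. Proof of Theorem C

We use the standard criterion for convergence to a continuous limit [8, §1.5]. It suffices that the finite-dimensional distributions converge and that, for every $\varepsilon>0$,
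$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathsf P\Big(\sup_{\|p-q\|\le\delta}|U_n(p)-U_n(q)|>\varepsilon\Big)=0.\tag{8}$$
Here $\|\cdot\|$ is the $\ell^1$ norm on $\mathbb R^2$.

**Finite-dimensional distributions.** Given the clocks, $U_n$ is a centered Gaussian field. Its conditional covariance at $(u,s)$ and $(v,t)$ is
$$\frac1n\,\#\{j\le n\min(u,v):\text{clock }j\text{ does not ring between }s\text{ and }t\}.$$
By the strong law, this tends to $\min(u,v)e^{-|s-t|}$ almost surely. So the conditional characteristic functions converge, and by bounded convergence so do the unconditional ones.

**A chaining bound.** Let $G$ be a centered Gaussian field on a finite set $A\subset[0,3]^2$, with $\mathsf E(G_x-G_y)^2\le\|x-y\|$. The classical chaining argument gives, for $k\ge1$,
$$\mathsf E\max_{\|x-y\|\le2^{-k}}|G_x-G_y|\le C\sum_{j\ge k}\sqrt j\,2^{-j/2}.\tag{9}$$

To see this, choose at each level $j$ one point of $A$ in every half-open dyadic square of side $2^{-j}$ that meets $A$. Let $\Delta_j$ be the largest absolute increment of $G$ between chosen points of levels $j$ or $j+1$ at distance at most $5\cdot2^{-j}$. There are at most $C16^j$ such increments, each centered normal with variance at most $5\cdot2^{-j}$. Hence $\mathsf E\Delta_j\le C\sqrt j\,2^{-j/2}$. If $\|x-y\|\le 2^{-k}$, following the chosen points in the squares containing $x$ and $y$ gives $|G_x-G_y|\le\Delta_k+2\sum_{j\ge k}\Delta_j$. This proves (9).

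**Proof of (8).** Let $\Pi_n(t)$ be the total number of rings of the first $n$ clocks up to time $t$, and put
$$\psi_n(u,t)=\Big(\frac{\lfloor nu\rfloor}n,\ \frac{2\Pi_n(t)}n\Big).$$
Given the clocks, $U_n(p)$ depends on $p$ only through $\psi_n(p)$, which takes finitely many values. Each added summand contributes $1/n$ to the conditional variance of an increment, and each resampled summand contributes $2/n$. Therefore
$$\mathsf E\big[(U_n(p)-U_n(q))^2\mid\text{clocks}\big]\le\|\psi_n(p)-\psi_n(q)\|.$$

By the strong law and the monotonicity of $\Pi_n$, almost surely $\psi_n(u,t)\to(u,2t)$ uniformly. Take $\delta=2^{-k-2}$. With probability tending to one, the range of $\psi_n$ lies in $[0,3]^2$ and
$$\|p-q\|\le\delta\implies\|\psi_n(p)-\psi_n(q)\|\le2^{-k}.$$
On this event, apply (9) conditionally on the clocks, with $A$ the range of $\psi_n$. By Markov's inequality, the $\limsup$ in (8) is at most $C\varepsilon^{-1}\sum_{j\ge k}\sqrt j\,2^{-j/2}$. This tends to $0$ as $k\to\infty$. ∎
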